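\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\se}{s_{\mathrm{eff}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\expit}{\operatorname{expit}}

\title{Attaining the Efficiency Bound in Two-Phase, Outcome-Dependent Sampling Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional maximum likelihood (CML) for two-phase studies needs no model for the covariates, but it wastes Phase 1 information. Che, Han and Lawless recovered part of that information by empirical likelihood. We give an empirical likelihood estimator that recovers all of it. The estimator attains the semiparametric efficiency bound with no working model and no smoothness of the covariate distribution, in any fixed dimension, and its likelihood ratio has a chi-squared limit. It allows zero selection probabilities, case-only sampling, and dependent selection based on ranks or residuals. We impose three conditions on how the design covers the covariate space, and prove that if any one is deleted, no estimator can attain the bound in general. For case-only logistic regression the threshold is exact: with $p$ the selection probability given the covariates, the bound is attainable throughout the class $E\varphi(1/p)<\infty$ if and only if $\varphi(t)/t\to\infty$.
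\end{abstract}

\section{Introduction}

When a covariate is too costly to measure in a whole cohort, it can be measured in a subsample chosen after the outcomes have been seen. The most informative subsamples are often extreme. A sequencing study, for instance, may take only the subjects with the largest and smallest trait values or residuals, so that most of the cohort has no chance of selection. An analysis of such a two-phase, outcome-dependent sample should use all of the data without adding assumptions about the covariates.

Let $Y$ be the outcome, $X$ the inexpensive covariates and $Z$ the expensive ones, each taking values in a Borel subset of a Euclidean space. Write $V=(Y,X)$ and $W=(X,Z)$. Given $W=w$, the outcome has density $f_\beta(y|w)$ with respect to a measure $\mu$, and the true value of $\beta\in\mathbb R^d$ is $\beta_0$. The distribution $G$ of $W$ is unknown. The density need not depend on $x$, so $X$ may be a surrogate for $Z$. The Phase 2 indicator $R$ satisfies $P(R=1|Y,W)=\pi(V)$ for a known function $\pi$, which may vanish. We observe $O=(V,R,RZ)$ on $n$ subjects, who are independent except in Section 3.

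The information bound for this problem was studied by Robins, Hsieh and Newey \cite{RHN}. Augmented inverse probability weighting \cite{RRZ} requires $\pi>0$, and reaches the bound when its nuisance functions are estimated consistently. Semiparametric maximum likelihood is efficient when Phase 1 provides discrete strata or only the outcome \cite{LKW,BMW,SZK}. For continuous $X$ and zero selection probabilities, the most general efficiency result we know is that of Tao, Zeng and Lin \cite{TZL}. They maximize the full likelihood with a spline approximation to the distribution of $Z$ given $X$. This does not require knowledge of $\pi$, but the theory assumes bounded covariates and a smooth covariate distribution. The CML method (e.g., \cite{SW}) eliminates $G$ by maximizing
\[
\prod_{i:R_i=1}\frac{\pi(V_i)f_\beta(Y_i|W_i)}{p_\beta(W_i)},
\qquad p_\beta(w)=\int\pi(y,x)f_\beta(y|w)\,d\mu(y),
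\]
at the price of ignoring the subjects who were not selected.

The closest work to ours is that of Che, Han and Lawless \cite{CHL}. They add to CML finitely many empirical likelihood (EL) constraints derived from a working model for $Y$ given $X$, and show that this improves on CML. They do not show that the bound is reached. Under zero selection probabilities their working model must be correct. Their method also excludes case-only studies and dependent selection. Conditional likelihood is likewise left out of the analysis of residual-dependent designs in the recent study \cite{Nam}.

We remove each of these restrictions. Theorem \ref{t1} gives an EL estimator that attains the bound without a working model or a smoothness assumption on $G$. Theorem \ref{t2} does the same for rank-based, residual-based and without-replacement designs. One might hope to attain the bound whenever it is finite. Theorems \ref{t3} and \ref{t4} show that this is false, and that none of our three conditions on the design can be deleted.

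Several ingredients have precedents. Estimating functions that are unbiased given incompletely observed covariates are used in \cite{TM,Bon}. Efficiency through a growing list of EL constraints is the idea of \cite{DIN}, and quadratic regularization of moment methods and of EL appears in \cite{CF,Bar,LM}. Our negative results follow the tradition of Ritov and Bickel \cite{RB} and Robins and Ritov \cite{RR}, in hiding a perturbation at a scale that the sample cannot resolve.

Section 2 treats independent selection and Section 3 dependent selection. Section 4 gives examples and the impossibility results, and Section 5 is a discussion. Proofs are in the Appendix.

\section{The Method Under Independent Selection}

Write $p=p_{\beta_0}$, and let $s=\partial\log f_{\beta_0}(Y|W)$ be the complete-data score. Throughout, $\partial$ is differentiation in $\beta$, and $|\cdot|$ is the Euclidean norm of a vector or array. The observed-data scores for $G$ are $E\{a(W)|O\}$, with $a$ bounded and of mean zero. Their orthogonal complement among mean-zero functions of $O$ is
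\[
\cN=\{\psi(O):E\psi^2<\infty,\ E(\psi|W)=0\}.
\]
The efficient score $\se$ is therefore the componentwise projection of $s$ on $\cN$. Put $I=E(\se\se^T)$. We call an estimator $\tilde\beta$ \emph{efficient} at $(\beta_0,G)$ if
\begin{equation}\label{eff}
\sqrt n(\tilde\beta-\beta_0)=I^{-1}n^{-1/2}\sum_{i=1}^n\se(O_i)+o_p(1).
\end{equation}
This is equivalent to being regular with limit $N(0,I^{-1})$, and no regular estimator has a smaller asymptotic variance \cite[Theorem 25.20, Lemmas 25.23 and 25.25]{vdV}.

\subsection{Constraints that allow zero selection probabilities}

Let $e(x)=\one\{p_\beta(x,z)>0\}$ indicate that subjects with $X=x$ are eligible for Phase 2. We assume that $e$ does not depend on $z$ or $\beta$, which is automatic if $f_\beta>0$. In most designs $e\equiv1$. Ratios with denominator $p_\beta$ are set to zero where $e=0$.

For a function $h(y,x)$, define
\[
u(w;\beta,h)=\frac{1}{p_\beta(w)}\int h(y,x)\{1-\pi(y,x)\}f_\beta(y|w)\,d\mu(y).
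\]
Since $E_\beta(R|W)=p_\beta(W)$, every bounded $h$ satisfies
\begin{equation}\label{key}
E_\beta\{(1-R)e(X)h(V)-R\,u(W;\beta,h)\mid W\}=0.
\end{equation}
The function $u$ is a variant of the one introduced in \cite{CHL} for positive $\pi$. Identity \eqref{key} never divides by $\pi$. It holds for every $G$, also when some outcomes are never selected, and $h$ need not come from a correct model.

Choose sequences $a_j(y,w)$ and $b_j(y,x)$, $j\ge1$, bounded by one in absolute value, with $b_1\equiv1$. Each sequence must be \emph{determining}: the only finite signed measure that integrates all its members to zero is the zero measure. Sines and cosines with rational frequency vectors will do. Choose constants $c_j>0$ with $\sum c_j\le1$ and a function $0<\kappa(y,x)\le1$, by default $\kappa\equiv1$. Let $g(O;\beta)$ be the sequence with coordinates
\begin{align*}
g_{1j}(O;\beta)&=c_jR\,[a_j(Y,W)-E_\beta\{a_j(Y,W)|W,R=1\}],\\
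g_{2j}(O;\beta)&=c_j\{(1-R)e(X)\kappa(V)b_j(V)-R\,u(W;\beta,\kappa b_j)\}.
\end{align*}
These involve only $f_\beta$ and $\pi$. The first family carries the information in the conditional likelihood, and the second links the two phases.

\subsection{The estimator and its efficiency}

Let $g_i(\beta)$ consist of the coordinates of $g(O_i;\beta)$ with $j\le K_n$. For $\rho_n>0$ define
\begin{equation}\label{EL}
\ell(\beta)=\sup_\lambda\Big[\sum_{i=1}^n\log\{1+\lambda^Tg_i(\beta)\}-\frac{n\rho_n}{2}|\lambda|^2\Big],
\end{equation}
with $\log x=-\infty$ for $x\le0$. Let $\widehat\beta$ be a measurable minimizer of $\ell$ over the parameter set $\cB$. Without the last term, \eqref{EL} is the profile criterion of Qin and Lawless \cite{QL}. With it, the inner problem is strictly concave and always has a solution, even if the constraints are collinear. The function $\ell$ is lower semicontinuous, so it has a minimum on a compact set.

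We use three regularity conditions.
\begin{itemize}
\item[(C1)] $\cB$ is compact and convex, with $\beta_0$ in its interior. The set $\{y:f_\beta(y|w)>0\}$ does not depend on $\beta$. The density is twice continuously differentiable in $\beta$, with $\int\sup_\beta(|\partial f_\beta|+|\partial^2f_\beta|)\,d\mu<\infty$ for each $w$. With $G$ fixed, the model for $(Y,W)$ is differentiable in quadratic mean at $\beta_0$, with score $s$.
\item[(C2)] $L=\sup_\beta\{|\partial g(O;\beta)|+|\partial^2g(O;\beta)|\}$ satisfies $EL^{1+\delta}<\infty$ for some $\delta>0$.
\item[(C3)] $I$ is nonsingular. If the distributions of $O$ under $(\beta,G')$ and $(\beta_0,G)$ agree on $\{e(X)=1\}$, then $\beta=\beta_0$.
\end{itemize}
Three further conditions concern the overlap between the design and the covariate distribution. Put $q=u(W;\beta_0,\kappa)$. For $\kappa\equiv1$ this is the odds $(1-p)/p$ against selection of an eligible subject.
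\begin{itemize}
\item[(O1)] $E\{Rq^2\omega(q)\}<\infty$ for a given nondecreasing, unbounded $\omega:[0,\infty)\to[1,\infty)$.
\item[(O2)] There is a finite function $C(x)$ such that, for every $h\ge0$,
\[
E\{R\,u(W;\beta_0,h)^2|X\}\le C(X)\,E\{(1-R)h(V)^2|X\}.
\]
\item[(O3)] If $h(V)\in\cN$ vanishes where $e(X)=1$, then $h(V)=0$ almost surely.
\end{itemize}

All three hold if $p$ is bounded away from zero, which is far weaker than the same requirement on $\pi$. If $\pi>0$, the choice $\kappa=\pi$ gives $q\le1$ and hence (O1). By Jensen's inequality, (O2) holds if $E(e/p\mid V)$ is bounded by a finite function of $X$. This is so if $\inf_zp(x,z)>0$ for each eligible $x$. It is also so whenever $Y$ has finitely many values and (O1) holds, since then $E(e/p\mid X)<\infty$. Condition (O3) says that ineligible subjects carry no information, and is empty if $e\equiv1$. For a binary outcome it holds if $P(Y=1|X,Z)$ is nondegenerate given $X$ on $\{e=0\}$.

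Write $\bar g(\beta)=n^{-1}\sum g_i(\beta)$ and $\widehat\Omega(\beta)=n^{-1}\sum g_i(\beta)g_i(\beta)^T$.

\begin{theorem}\label{t1}
Assume (C1)--(C3) and (O1)--(O3). Let $K_n\to\infty$ at any rate, and let $\rho_n\to0$ with
\begin{equation}\label{rho}
\log(1/\rho_n)=o(\log r_n),\qquad r_n=\min\{n,\omega(n^{1/4})\}.
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\widehat\beta$ is efficient. In particular, $\sqrt n(\widehat\beta-\beta_0)\xrightarrow{d}N(0,I^{-1})$.
\item[(b)] $\partial\bar g(\widehat\beta)^T\{\widehat\Omega(\widehat\beta)+\rho_n\Id\}^{-1}\partial\bar g(\widehat\beta)\xrightarrow{p}I$.
\item[(c)] For any $k\times d$ matrix $A$ of rank $k$, $2\{\min_{\beta:A\beta=A\beta_0}\ell(\beta)-\ell(\widehat\beta)\}\xrightarrow{d}\chi^2_k$.
\end{itemize}
\end{theorem}

No initial estimator is needed, and no condition on the eigenvalues of $\widehat\Omega$. The single choice $\rho_n=1/\log n$ works whenever $E(Rq^{2+\delta})<\infty$ for some $\delta>0$, known or not.

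By (a), $\widehat\beta$ is asymptotically at least as precise as every regular estimator. This covers CML, its refinement in \cite{SW}, and the estimators of \cite[Section 2]{CHL} with any working model fitted to the Phase 1 data. Modeling $\pi$ or post-stratifying cannot help further, since the resulting scores have the form $\{R-\pi(V)\}h(V)$ and already lie in $\cN$. The remaining estimators in \cite{CHL} treat a Phase 1 parameter as known or the working model as correct. They rest on an extra assumption and are not subject to the bound $I^{-1}$.

\section{The Method With Dependent Selection}

Let $U_1,\dots,U_n$ be independent uniform variables on $(0,1)$, independent of the complete data. Suppose that
\begin{equation}\label{dep}
R_i=\one\{U_i\le\pi(V_i;\widehat\alpha)\},
\end{equation}
where the finite-dimensional statistic $\widehat\alpha$ is a function of all of $(V_i,U_i)_{i\le n}$ and is recorded. Rank-based sampling has this form, with order statistics as $\widehat\alpha$. For residual-based sampling, $\widehat\alpha$ also contains the fitted coefficients. To sample $n_k$ subjects without replacement from stratum $k$, take $\pi=\widehat\alpha_k$ there, with $\widehat\alpha_k$ the $n_k$th smallest $U_i$ in the stratum.

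We compute \eqref{EL} with $\pi(\cdot\,;\widehat\alpha)$ in place of $\pi$. Assume that, for some $\delta,c,C>0$ and a ball $\cA$ centered at a point $\alpha_0$, the following hold.
\begin{itemize}
\item[(D1)] $\widehat\alpha-\alpha_0=O_p(n^{-\delta})$.
\item[(D2)] For $\alpha\in\cA$ and $\eta>0$, the function
\[
\Delta_{\alpha,\eta}(V)=\sup\{|\pi(V;\alpha')-\pi(V;\alpha)|:\alpha'\in\cA,\ |\alpha'-\alpha|\le\eta\}
\]
is measurable and has mean at most $C\eta^\delta$.
\item[(D3)] For $\alpha\in\cA$, eligibility depends only on $(x,\alpha)$, and $p_\beta(w;\alpha)\ge c$ for all $\beta$ and all eligible $w$. Moreover $ET(W)^{1+\delta}<\infty$, where
\[
T(w)=\sup_\beta\int\{(1+|\partial\log f_\beta|^2)f_\beta+|\partial^2f_\beta|\}\,d\mu.
\]
\end{itemize}
Condition (D2) allows $\pi$ to jump. Let $I$ and $\se$ refer to the independent design $\pi(\cdot\,;\alpha_0)$, and let $O_i^0$ be the data that would be seen with $R_i^0=\one\{U_i\le\pi(V_i;\alpha_0)\}$.

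\begin{theorem}\label{t2}
Assume (D1)--(D3), and that (C1), (C3) and (O3) hold for the design $\pi(\cdot\,;\alpha_0)$. Let $K_n\to\infty$, $\rho_n\to0$ and $\log(1/\rho_n)=o(\log n)$. Then (a)--(c) of Theorem \ref{t1} hold under \eqref{dep}, with $O_i^0$ in \eqref{eff}. Under the dependent design itself, $\widehat\beta$ is regular, and no regular estimator has an asymptotic variance smaller than $I^{-1}$.
\end{theorem}

Thus no correction is needed for the randomness of $\widehat\alpha$. The reason is that \eqref{key} holds for every fixed $\alpha$, so moving the cut points in the design and in the constraints together creates no first-order bias.

\section{Examples and the Limits of Efficient Estimation}

Write $\widetilde W=(1,X^T,Z^T)^T$, omitting $X$ if it is a surrogate.

\subsection{Linear regression with extreme-tail sampling}

Let $Y|W\sim N(\gamma^T\widetilde W,\sigma^2)$, where $\beta=(\gamma,\sigma)$ ranges over a compact convex set on which $\sigma>0$, and $\beta_0$ is interior. Let $\pi$ equal a positive constant on each of $\{y\le y_1\}$ and $\{y>y_2\}$, and zero between them. Then $p_\beta(w)$ is bounded below uniformly and $T(W)\le C|\widetilde W|^2$. Also $L\le CT(W)$, as shown in Section \ref{pt2}.

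The distribution of $Y$ given $W$ and $R=1$ determines the normal mean and variance. A nonconstant polynomial in $y$ cannot be constant on a tail. Hence, if $E(\widetilde W\widetilde W^T)$ is nonsingular, $\beta_0$ is identified and the CML information is nonsingular. So is $I$, which is at least as large. Theorem \ref{t1} therefore applies to \emph{every} $G$ with
\[
E|W|^{2+\delta}<\infty\ \text{ for some }\delta>0,\qquad E(\widetilde W\widetilde W^T)\text{ nonsingular}.
\]

Under the same assumptions, Theorem \ref{t2} applies when fixed positive fractions are taken from the two tails of the sample outcomes, or of the least squares residuals of $Y$ on noncollinear $X$. Condition (D2) holds because the normal density is bounded. For (D1), the least squares coefficients converge at a polynomial rate under $2+\delta$ moments. So do the residual quantiles, because empirical probabilities of half-spaces converge uniformly at rate $n^{-1/2}$ and the limiting residual has a positive continuous density. The linear model for $Y$ given $X$ need not be correct.

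\subsection{Logistic regression with case-only sampling}

Let $P(Y=1|W)=\expit(\beta^T\widetilde W)$ and $\pi(y,x)=y$, so that $p=P(Y=1|W)$. The conditional likelihood is constant. The space $\cN$ consists of the square-integrable functions $b(X)(1-Y/p)$, and projection gives
\[
I=E\{\bar w(X)\bar w(X)^T/v(X)\},
\]
where $\bar w(X)=E\{(1-p)\widetilde W|X\}$ and $v(X)=E\{(1-p)/p\mid X\}$. This matrix can be nonsingular, for example when $X$ is a surrogate. The problem is formally that of estimating a nonignorable response probability, for which efficient estimators based on smoothing or sieves are given in \cite{MK,ALZ}.

Here (O3) is empty and (O2) follows from (O1), so only the tail of $1/p$ matters. The next result gives the exact requirement.

\begin{theorem}\label{t3}
Consider this model with real $X$ and $Z$, $\widetilde W=(1,X,Z)^T$, $\kappa\equiv1$ and $\cB=(0,0,1)^T+[-1/4,1/4]^3$. Let $\varphi:[1,\infty)\to[0,\infty)$ be measurable. There is an estimator that is efficient at every $(\beta_0,G)$ satisfying (C1)--(C3) and $E\varphi(1/p)<\infty$ if and only if $\varphi(t)/t\to\infty$ as $t\to\infty$.
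\end{theorem}

In particular, $E(1/p)<\infty$ is not enough, although it gives every constraint a finite variance. The factor $\omega$ in (O1) may grow arbitrarily slowly but cannot be omitted. Whenever any estimator is efficient over one of these classes, $\widehat\beta$ is too, for a suitable $\rho_n$.

\subsection{The other two overlap conditions}

Stronger moment assumptions cannot replace (O2) or (O3).

\begin{theorem}\label{t4}
There are a model, a design and a class of distributions $G$ satisfying (C1)--(C3), (O3) and $E(Rq^k)<\infty$ for all $k\ge1$, such that no estimator is efficient throughout the class. The same is true with (O2) in place of (O3).
\end{theorem}

\section{Discussion}

A known design and a parametric outcome model suffice for efficient estimation in a wide class of two-phase studies. Because each constraint is exactly unbiased, the efficient score has only to be approximated in mean square, at no particular rate. This is why smoothness of $G$ plays no role.

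The results have limits. They concern first-order asymptotics with a nonvanishing Phase 2 fraction, and we have not studied finite-sample performance. The approach to the bound may be slow when $G$ is rough or $X$ has many components. Condition \eqref{rho} is sufficient, and we do not claim that it gives the best tuning. Theorems \ref{t3} and \ref{t4} show that no overlap condition can be deleted from Theorem \ref{t1}, not that each is necessary in every particular model. Finally, matched designs are generally not of the form \eqref{dep} and are not covered.

\section{Appendix}

The letters $c$ and $C$ denote positive constants that may change between occurrences.

\subsection{Properties of the constraints}

Note that $|g(O;\beta_0)|\le F:=2+Rq$, and that $EF^2<\infty$ by (O1).

\begin{lemma}\label{l1}
Under (C1)--(C3) and (O1)--(O3):
\begin{itemize}
\item[(i)] the coordinates of $g(O;\beta_0)$ span a dense subspace of $\cN$;
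\item[(ii)] $D:=E\,\partial g(O;\beta_0)$ equals $-E\{g(O;\beta_0)\se^T\}$ and has rank $d$;
\item[(iii)] $Eg(O;\beta)\ne0$ for $\beta\ne\beta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The coordinates lie in $\cN$ by construction. Let $\psi\in\cN$ be orthogonal to all of them. The function $\{1-e(X)\}\psi$ lies in $\cN$ and depends only on $V$, so it is zero by (O3). Write $\psi=R\psi_1(Y,W)+(1-R)\psi_0(V)$ and $\gamma(W)=E(\psi_1|W,R=1)$, with $\gamma=\psi_0=0$ where $e=0$.

Orthogonality to $g_{1j}$ says that $E\{R(\psi_1-\gamma)a_j\}=0$ for all $j$. Hence $R\psi_1=R\gamma$. Next, $E\{(1-\pi)\kappa|\gamma|\}=E(Rq|\gamma|)<\infty$ by the Cauchy--Schwarz inequality. Orthogonality to $g_{2j}$ can therefore be written as $E\{(1-\pi)\kappa b_j(\psi_0-\gamma)\}=0$. Since $\kappa>0$ and the $b_j$ are determining,
\begin{equation}\label{cv}
E(\gamma|V)=\psi_0\quad\text{on }\{\pi(V)<1\}.
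\end{equation}
The condition $E(\psi|W)=0$ reads
\begin{equation}\label{cw}
E\{(1-\pi)\psi_0|W\}=-p\gamma.
\end{equation}
By (O2) and the Cauchy--Schwarz inequality,
\[
E\{(1-\pi)|\gamma\psi_0|\mid X\}=E\{R|\gamma|\,u(W;\beta_0,|\psi_0|)\mid X\}<\infty
\]
almost surely. We may thus evaluate $E\{(1-\pi)\gamma\psi_0|X\}$ by conditioning first on either $V$ or $W$. By \eqref{cv} it equals $E\{(1-\pi)\psi_0^2|X\}$, and by \eqref{cw} it equals $-E(p\gamma^2|X)$. Both must vanish, so $\psi=0$.

(ii) Differentiate $E_\beta\{g(O;\beta)|W=w\}=0$, as (C1) permits, and integrate over $G$. This gives $D=-E(gs^T)$, which equals $-E(g\se^T)$ because the coordinates of $g$ are in $\cN$. If $Dt=0$, then $t^T\se=0$ by (i), and $t=0$ by (C3).

(iii) Suppose $Eg(O;\beta)=0$. Define $dG'=(p/p_\beta)\,dG$ on $\{e=1\}$ and $dG'=dG$ elsewhere. The equations $Eg_{1j}=0$ say that the finite measures $\pi f_\beta\,d\mu\,dG'$ and $\pi f_{\beta_0}\,d\mu\,dG$ are equal.

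The measure $e\kappa(1-\pi)f_\beta\,d\mu\,dG'$ is finite, because $b_1\equiv1$ and $g_{21}(O;\beta)$ is integrable by (C2). The equations $Eg_{2j}=0$ say that its $V$-marginal equals that of $e\kappa(1-\pi)f_{\beta_0}\,d\mu\,dG$. We may cancel $\kappa>0$. Adding the total masses shows that $G'$ is a probability measure. The two distributions of $O$ agree on $\{e=1\}$, so $\beta=\beta_0$ by (C3).
\end{proof}

\subsection{Expansion of the empirical likelihood}

Put $m=1/\rho_n$. Call a random sequence \emph{negligible} if its product with every fixed power of $m$ is $o_p(1)$. By \eqref{rho}, a sequence that is $O_p(r_n^{-c})$ for some $c>0$ is negligible.

Let $g_i^0$ be the vector $g_i(\beta_0)$ under the independent design, with data $O_i^0$. In Theorem \ref{t1}, $O_i^0=O_i$. Let $\xi_n=n^{-1/2}\sum g_i^0$ and $\Omega_n=E(g_1^0g_1^{0T})$, and let $D_n$ consist of the rows of $D$ with $j\le K_n$. Then $E|\xi_n|^2\le EF^2$ and $|D_n|\le EL$. The next lemma does not require the $g_i(\beta)$ to be independent.

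\begin{lemma}\label{l2}
Suppose that the independent design satisfies the conditions of Lemma \ref{l1}, that $K_n$ and $\rho_n$ are as in Theorem \ref{t1}, and that:
\begin{itemize}
\item[(A1)] with probability tending to one, $\sup_\beta(|\partial g_i|+|\partial^2g_i|)\le L_i$ for all $i$, where the $L_i$ are i.i.d.\ with $EL_i^{1+\delta}<\infty$;
\item[(A2)] $n^{-1}\sum|g_i(\beta_0)|^2=O_p(1)$, and the following are negligible:
\[
n^{-1/2}\max_i|g_i(\beta_0)|,\quad|\sqrt n\bar g(\beta_0)-\xi_n|,\quad|\widehat\Omega(\beta_0)-\Omega_n|,\quad|\partial\bar g(\beta_0)-D_n|;
\]
\item[(A3)] for each $\beta$, each coordinate of $\bar g(\beta)$ converges in probability to that of $Eg(O^0;\beta)$.
\end{itemize}
Then (a)--(c) of Theorem \ref{t1} hold, with $O_i^0$ in \eqref{eff}.
\end{lemma}

\begin{proof}
Inequalities below hold with probability tending to one. By (A1), $n^{-1}\max L_i$ is negligible, and hence so is $n^{-2}\sum L_i^2$.

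\emph{Step 1: separation.} We claim that
\begin{equation}\label{sep}
|\bar g(\beta)-\bar g(\beta_0)|\ge c|\beta-\beta_0|\quad\text{for all }\beta\in\cB.
\end{equation}
By Lemma \ref{l1}(ii), the smallest singular value of $D_n$ is eventually bounded away from zero. Taylor's theorem, (A1) and (A2) give \eqref{sep} on a fixed open ball around $\beta_0$. Outside that ball, by Lemma \ref{l1}(iii) and compactness, some finite set of coordinates of the continuous function $Eg(O^0;\beta)$ has no common zero. These coordinates of $\bar g$ converge uniformly by (A1) and (A3). This proves \eqref{sep}.

\emph{Step 2: localization.} Since $\log(1+x)\le x$, we have $\ell(\beta_0)\le mn|\bar g(\beta_0)|^2/2=O_p(m)$. Let $t=|\beta-\beta_0|>m^3/\sqrt n$. Then $|\bar g(\beta)|\ge ct/2$ by \eqref{sep}. Take $\lambda$ in the direction of $\bar g(\beta)$, with length $m^2/(nt)\le1/(m\sqrt n)$. From $|g_i(\beta)|\le|g_i(\beta_0)|+L_it$ we get, uniformly in such $\beta$, $\max_i|\lambda^Tg_i(\beta)|=o_p(1)$ and
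\[
\sum_i\{\lambda^Tg_i(\beta)\}^2\le\frac{2}{m^2n}\sum_i|g_i(\beta_0)|^2+\frac{2m^4}{n^2}\sum_iL_i^2=o_p(1).
\]
The penalty is at most $m^{-3}$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain $\ell(\beta)\ge cm^2/2-o_p(1)>\ell(\beta_0)$. So both $\widehat\beta$ and the constrained minimizer in (c) have $|\tau|\le m^3$, where $\tau=\sqrt n(\beta-\beta_0)$.

\emph{Step 3: quadratic approximation.} Uniformly in $|\tau|\le m^3$, (A1) and (A2) show that
\[
n^{-1/2}\max_i|g_i(\beta)|,\quad|\sqrt n\bar g(\beta)-\xi_n-D_n\tau|,\quad|\widehat\Omega(\beta)-\Omega_n|,\quad|\partial\bar g(\beta)-D_n|
\]
are negligible. For the third, use $n^{-1}\sum|g_i(\beta)-g_i(\beta_0)|^2\le m^6n^{-2}\sum L_i^2$ and the Cauchy--Schwarz inequality.

Put $\nu=\sqrt n\lambda$. The objective in \eqref{EL} is zero at $\nu=0$ and is at most $|\nu|O_p(m^3)-|\nu|^2/(2m)$. We may therefore restrict to $|\nu|\le m^5$. On this set $\max_i|\lambda^Tg_i(\beta)|$ is negligible. Expanding the logarithm to second order shows that the objective equals
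\[
\nu^T(\xi_n+D_n\tau)-\tfrac12\nu^T(\Omega_n+\rho_n\Id)\nu
\]
up to a uniformly negligible error. The maximizer of this quadratic has norm $O_p(m^4)$, so it lies in the set. With $Q_n=(\Omega_n+\rho_n\Id)^{-1}$, it follows that
\begin{equation}\label{quad}
\ell(\beta)-\ell(\beta_0)=\tau^TD_n^TQ_n\xi_n+\tfrac12\tau^TD_n^TQ_nD_n\tau+o_p(1)
\end{equation}
uniformly in $|\tau|\le m^3$.

\emph{Step 4: the limit.} For $t\in\mathbb R^d$, Lemma \ref{l1}(ii) shows that $\nu=-Q_nD_nt$ minimizes
\[
E\{t^T\se(O_1^0)-\nu^Tg_1^0\}^2+\rho_n|\nu|^2.
\]
The minimum tends to zero. Indeed, by Lemma \ref{l1}(i) a fixed $\nu$ with finitely many nonzero entries makes the first term arbitrarily small, while $K_n\to\infty$ and $\rho_n\to0$. Thus $s_n=-D_n^TQ_ng_1^0$ converges to $\se$ in $L^2$. Both have mean zero, so
\[
\Psi_n:=-D_n^TQ_n\xi_n=n^{-1/2}\sum_i\se(O_i^0)+o_p(1).
\]
Also $M_n:=D_n^TQ_nD_n=E(s_n\se^T)\to I$.

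Completing the square in \eqref{quad} gives $\sqrt n(\widehat\beta-\beta_0)=M_n^{-1}\Psi_n+o_p(1)$, which is (a). The statistic in (c) is, up to $o_p(1)$, the squared distance from $M_n^{-1/2}\Psi_n$ to the subspace $\{M_n^{1/2}\tau:A\tau=0\}$. This subspace has codimension $k$, so the limit is $\chi^2_k$. Finally, $Q_n$ and $\{\widehat\Omega(\widehat\beta)+\rho_n\Id\}^{-1}$ have operator norm at most $m$. By Step 3, the matrix in (b) differs negligibly from $M_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Condition (A1) is (C2), and (A3) is the law of large numbers. For (A2), note that $\sqrt n\bar g(\beta_0)=\xi_n$ and $EF^2<\infty$. Let $J=\one\{Rq>n^{1/4}\}$. By (O1), $E(F^2J)\le C/\omega(n^{1/4})$. Hence
\[
n^{-1}\max_iF_i^2\le9n^{-1/2}+n^{-1}\sum_iF_i^2J_i
\]
is negligible. Split the summands of $\widehat\Omega(\beta_0)-\Omega_n$ according to $J$. The centered part with $J=0$ has mean squared norm at most $n^{-1}E\{F^4(1-J)\}\le9n^{-1/2}EF^2$. The other part has mean norm at most $2E(F^2J)$. Splitting in the same way at $L=\sqrt n$ gives $|\partial\bar g(\beta_0)-D_n|=O_p(n^{-1/4}+n^{-\delta/2})$. None of these bounds depends on $K_n$, and Lemma \ref{l2} applies.\qed

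\subsection{Proof of Theorem \ref{t2}}\label{pt2}

\emph{Bounds on the constraints.} For fixed $\alpha\in\cA$, let $g^\alpha$ denote the constraints when $\pi(\cdot\,;\alpha)$ is used both in the formulas and to generate $R$ from $U$. Let $\phi^\alpha$ be any one coordinate divided by its $c_j$. It depends on $\beta$ only through a ratio $\Gamma=\int bf_\beta\,d\mu/p_\beta$, where $b=a_j\pi$ or $b=\kappa b_j(1-\pi)$. Since $|b|\le1$, the quotient rule and (D3) give
\[
|\phi^\alpha|\le C,\qquad|\partial\phi^\alpha|\le CT^{1/2},\qquad|\partial^2\phi^\alpha|\le CT.
\]
These bounds give (A1) and the two requirements on $|g_i(\beta_0)|$ in (A2). They also give (C2) for the design $\alpha_0$. That design satisfies (O2), and (O1) with $\omega(t)=1+t$, by (D3).

Let $|\alpha'-\alpha|\le\eta$, and put
\[
\chi=\one\{|U-\pi(V;\alpha)|\le\Delta_{\alpha,\eta}(V)\},\qquad
H=H_{\alpha,\eta}=\chi+\int\Delta_{\alpha,\eta}(y,X)f_\beta(y|W)\,d\mu(y).
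\]
Passing from $\alpha$ to $\alpha'$ changes $R$ by at most $\chi$. It changes the numerator and denominator of $\Gamma$ by at most $H$, and their derivatives by at most $(TH)^{1/2}$. If it changes eligibility, then $H\ge c$. In all cases
\begin{equation}\label{osc}
|\phi^{\alpha'}-\phi^\alpha|\le CH,\qquad|\partial\phi^{\alpha'}-\partial\phi^\alpha|\le C(TH)^{1/2}.
\end{equation}
At $\beta=\beta_0$, (D2) gives $EH\le C\eta^\delta$. At any other fixed $\beta$, $EH\to0$ as $\eta\to0$ by dominated convergence, since the densities have a common support.

Take $\eta_n=n^{-\delta/2}$, so that $|\widehat\alpha-\alpha_0|\le\eta_n$ with probability tending to one. By \eqref{osc}, replacing $\widehat\alpha$ by $\alpha_0$ changes $\bar g(\beta)$ by $o_p(1)$. It changes $\widehat\Omega(\beta_0)$ and $\partial\bar g(\beta_0)$ by $O_p(\eta_n^{\delta/2})$. In view of the proof of Theorem \ref{t1}, only $\sqrt n\bar g(\beta_0)-\xi_n$ remains to be bounded.

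\emph{The empirical process term.} Set $\beta=\beta_0$. Cover the $\eta_n$-ball around $\alpha_0$ by $N\le n^C$ balls of radius $n^{-1/\delta}$, with centers $\alpha_k$ in it. The corresponding functions $H_k$ have $EH_k\le C/n$. Let $\mathbb G_n$ be the empirical process of $(Y_i,W_i,U_i)$. Since $E\phi^\alpha=0$ for every fixed $\alpha$, \eqref{osc} gives
\[
\sup_{|\alpha-\alpha_0|\le\eta_n}\Big|n^{-1/2}\sum_i(\phi_i^\alpha-\phi_i^{\alpha_0})\Big|
\le\max_k|\mathbb G_n(\phi^{\alpha_k}-\phi^{\alpha_0})|+C\max_k|\mathbb G_nH_k|+\frac C{\sqrt n}.
\]
For $N$ functions bounded by $B$ and with second moments at most $\sigma^2$, the expected maximum of $|\mathbb G_n|$ is at most $C\{Bn^{-1/2}\log(1+N)+\sigma\log^{1/2}(1+N)\}$ \cite[Lemma 19.33]{vdV}. Here $B\le C$ and $\sigma^2\le C(\eta_n^\delta+n^{-1})$. The supremum thus has mean $O(n^{-c})$, uniformly over coordinates. Multiplying by $c_j$ and summing shows that $|\sqrt n\bar g(\beta_0)-\xi_n|$ is negligible. Lemma \ref{l2} gives (a)--(c).

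\emph{The lower bound.} Consider the local alternative with parameter $\beta_0+t/\sqrt n$ and covariate distribution $(1+a/\sqrt n)\,dG$, where $a$ is bounded with mean zero. Let $l$ be its complete-data likelihood ratio for one subject, and let $\bar l=E(l|V)$. Since selection depends only on $(V_i,U_i)_{i\le n}$, the likelihood ratio of the observed data, including the $U_i$, is
\[
\prod_i\bar l_i\prod_{i:R_i=1}(l_i/\bar l_i).
\]
Put $k_n(V)=E\{(\sqrt l-1)^2|V\}$ and $r=E\{(l/\bar l)^{1/2}|V\}\le1$. Then
\[
1-r\le1-r^2=\min_xE\{(x\sqrt l-1)^2|V\}\le k_n(V).
\]
For an index set $\mathcal S$ determined by $(V_i,U_i)_{i\le n}$, the product $\Lambda=\prod_{i\in\mathcal S}(l_i/\bar l_i)$ therefore satisfies
\[
E\{(\sqrt\Lambda-1)^2\mid(V_i,U_i)_{i\le n}\}=2\Big(1-\prod_{i\in\mathcal S}r_i\Big)\le2\sum_{i\in\mathcal S}k_n(V_i).
\]
Take $\mathcal S=\{i:R_i>R_i^0\}$ or $\mathcal S=\{i:R_i<R_i^0\}$. With probability tending to one, the last sum is at most $\sum_i\chi_ik_n(V_i)$, where $\chi$ corresponds to $(\alpha_0,\eta_n)$. The mean of this bound is $E(\chi\,nk_n)$. It tends to zero, because $E\chi\to0$ and $nk_n$ is uniformly integrable by differentiability in quadratic mean. Hence $\Lambda\to1$ in probability for both sets.

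The log likelihood ratios of the dependent and independent designs thus differ by $o_p(1)$, and have the same locally asymptotically normal expansion. Regularity of $\widehat\beta$ follows from \eqref{eff} and Le Cam's third lemma. The convolution theorem for such experiments \cite[Theorem 3.11.2]{vdVW} shows that the limit law of any regular estimator has $N(0,I^{-1})$ as a convolution factor.\qed

\subsection{Proof of Theorem \ref{t3}}

The following lemma replaces a mixture by a change on a small set of covariate values.

\begin{lemma}\label{hide}
Let $X$ be real with a continuous distribution. Fix $n$, a Borel set $B$ of positive probability, $\varepsilon\in(0,1)$, and two conditional distributions $\nu^0,\nu^1$ of $Z$ given $X$. Let $P_\varepsilon$ be the law of the sample when $Z$ follows $(1-\varepsilon)\nu^0+\varepsilon\nu^1$ on $B$ and $\nu^0$ elsewhere. Let $P_A$ be its law when $Z$ follows $\nu^1$ on $A$ and $\nu^0$ elsewhere. For every event $\mathcal E$ and $\gamma>0$, there is $A\subset B$ with $P(X\in A)=\varepsilon P(X\in B)$ and $P_A(\mathcal E)>P_\varepsilon(\mathcal E)-\gamma$.
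\end{lemma}

\begin{proof}
Let $F_B$ be the distribution function of $X$ given $X\in B$, and let $\theta_0,\dots,\theta_N$ be independent uniform variables on $(0,1)$. Let $A$ be the set of $x\in B$ for which $NF_B(x)+\theta_{\lfloor NF_B(x)\rfloor}$ has fractional part less than $\varepsilon$. Every realization of $A$ has the required probability. Except with probability at most $n^2/N$, the sample points in $B$ have distinct values of $\lfloor NF_B(X_i)\rfloor$. Given such points, their indicators of membership in $A$ are independent Bernoulli$(\varepsilon)$ variables. The average of $P_A(\mathcal E)$ is therefore within $n^2/N$ of $P_\varepsilon(\mathcal E)$. Take $N>n^2/\gamma$.
\end{proof}

Suppose first that $\varphi(t)/t\to\infty$. Put $\omega(t)=1+\inf_{x\ge\max(t,1)}\varphi(x)/x$. Since $q\le1/p$, we have $E\{Rq^2\omega(q)\}\le E\{1/p+\varphi(1/p)\}<\infty$, and Theorem \ref{t1} applies.

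Otherwise there is $C_0$ with $\varphi(t)\le C_0t$ for arbitrarily large $t$. Suppose that $\tilde\beta_n$ is efficient throughout the class. Fix $\beta_0=(0,0,1)^T$, so that $p=\expit(Z)$, and put $\tau_n=\sqrt n(\tilde\beta_n-\beta_0)$.

\emph{The distributions used.} Take $X\sim N(0,1)$ and $Z=\zeta(X)\le1$, where $\zeta(x)=\one\{x<0\}$ for $x<32$. If $E(1/p)<\infty$, such a distribution satisfies (C1)--(C3). Indeed, $Z$ then has all moments, which gives (C1). Also $L\le CR|\widetilde W|^2\exp(|X|/4)p^{-5/4}$, so
\[
EL^{6/5}\le CE\{|\widetilde W|^{12/5}\exp(3|X|/10)p^{-1/2}\}<\infty
\]
by the Cauchy--Schwarz inequality. Since $Z$ is a function of $X$, we have $\se=s=(Y-p)\widetilde W$. The components of $\widetilde W$ are linearly independent, so $I$ is nonsingular. Finally, suppose $(\beta,G')$ gives the same observed distribution. The cases show that $G'$ is carried by the graph of $\zeta$, and the $X$-marginals agree. So $G'=G$, and then $\beta=\beta_0$.

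\emph{The construction.} Let $G_4$ correspond to $\zeta(x)=\one\{x<0\}$, and set $n_4=1$. For $j\ge5$ we obtain $G_j$ from $G_{j-1}$ by giving $\zeta$ a new constant value on a subset of $B_j=[2^j,2^j+1]$, where so far $p=1/2$. Each $G_j$ is in the class, because $Z$ takes finitely many values.

Let $v_j$ be the second column of $I$ at $G_{j-1}$. Under $G_{j-1}$, efficiency gives
\[
v_j^T\tau_n=n^{-1/2}\sum_i\{Y_i-p(W_i)\}X_i+o_p(1),
\]
with limiting variance in $(0,1/4]$. Put $\varepsilon_n=2^{-j}/\{\sqrt nP(X\in B_j)\}$. Let $P_n^*$ be the law of the sample when the density of each observation is multiplied by $1+\varepsilon_n(1-2Y)\one\{X\in B_j\}$. This amounts to replacing each subject in $B_j$, with probability $\varepsilon_n$, by a control with the same $X$. By Le Cam's third lemma, $v_j^T\tau_n$ is asymptotically normal under $P_n^*$, with the same variance and with mean $-2^{-j-1}E(X|X\in B_j)\le-1/2$. Hence
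\[
\liminf_nP_n^*(v_j^T\tau_n\le0)\ge\Phi(1)>0.84,
\]
where $\Phi$ is the standard normal distribution function. Choose $t_j\ge2$ with $\varphi(t_j)\le C_0t_j$, and put $n_j=\lfloor t_j^2\rfloor$. Take $t_j$ so large that $n_j>n_{j-1}^2$, $\varepsilon_{n_j}<1$, and the last probability exceeds $0.84$ at $n=n_j$.

Define $z_j$ by $\expit(z_j)=1/t_j$. Instead of making the replacements controls, give them $Z=z_j$ and an outcome drawn from the model. The observed sample changes only if one of them is a case. This has probability at most $2^{-j}\sqrt{n_j}/t_j\le1/32$. By Lemma \ref{hide}, there is $A_j\subset B_j$ with $P(X\in A_j)=2^{-j}/\sqrt{n_j}$ such that setting $\zeta=z_j$ on $A_j$ gives a distribution $G_j$ with
\[
P_{G_j}(v_j^T\tau_{n_j}\le0)>0.8.
\]

\emph{The contradiction.} Let $G_\infty$ include all the changes. Since $t_j\le2\sqrt{n_j}$,
\[
\sum_jP(X\in A_j)\{t_j+\varphi(t_j)\}\le2(1+C_0)\sum_j2^{-j}<\infty,
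\]
so $G_\infty$ is in the class. The changes after stage $j$ affect a sample of size $n_j$ with probability at most $n_j\sum_{k>j}2^{-k}/\sqrt{n_k}\le1/32$. Thus $P_{G_\infty}(v_j^T\tau_{n_j}\le0)>3/4$ for all $j$. But $\tau_n$ has a nondegenerate centered normal limit under $G_\infty$. Along a subsequence on which $v_j/|v_j|$ converges, these probabilities tend to $1/2$, a contradiction.\qed

\subsection{Proof of Theorem \ref{t4}}

In both examples $d=1$, $\kappa\equiv1$ and $X$ is uniform on $[0,1]$. Given two distributions $\nu^0,\nu^1$ for $Z$, let $G_{A,\varepsilon}$ use $\nu^1$ for $x\in A$ and $(1-\varepsilon)\nu^0+\varepsilon\nu^1$ elsewhere. The class consists of these distributions, for $0\le\varepsilon<1$ and Borel sets $A$ of Lebesgue measure $|A|\le1/4$. We will arrange that, for some constants $I_-<I_+$,
\begin{equation}\label{gap}
I(G_{A,0})\ge I_+,\qquad0<I(G_{A,\varepsilon})\le I_-\quad\text{for }0<\varepsilon<1.
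\end{equation}

\emph{The gap rules out efficiency.} Suppose $\tilde\beta_n$ is efficient throughout the class, and let $\mathcal E_n=\{\sqrt n|\tilde\beta_n-\beta_0|>1\}$. Put $\pi_\pm=2\Phi(-\sqrt{I_\pm})$, and choose $\gamma\in(0,1/4)$ with $\pi_--3\gamma>\pi_+$. Start with $A_0=\emptyset$ and $n_0=1$. At stage $j$, put $\varepsilon_j=2^{-j}\gamma/n_{j-1}$. By efficiency at $G_{A_{j-1},\varepsilon_j}$, there is $n_j>n_{j-1}$ for which $\mathcal E_{n_j}$ has probability above $\pi_--\gamma$ there. Lemma \ref{hide}, with $B$ the complement of $A_{j-1}$, gives $A_j\supset A_{j-1}$ with $|A_j\setminus A_{j-1}|\le\varepsilon_j$ such that this probability exceeds $\pi_--2\gamma$ under $G_{A_j,0}$.

The set $A=\bigcup_jA_j$ has measure at most $\gamma$, and $n_j\sum_{k>j}\varepsilon_k\le\gamma$. Under $G_{A,0}$, every $\mathcal E_{n_j}$ therefore has probability above $\pi_--3\gamma$. Efficiency at $G_{A,0}$ makes the limit at most $\pi_+$, a contradiction.

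\emph{An example without (O2).} Let $Z\in\{1,2,\dots\}$, $Y\in\{0,1,\dots\}$ and $\pi=\one\{y=0\}$. Let $P(Y=0|Z=k)=p_k=\eta k^{-4}$, for a constant $0<\eta\le1/2$. Given $Z=k$ and $Y\ne0$, let $Y=k+1$ with probability $1/3$ and $Y=k$ otherwise. For $k=1$ only, replace $1/3$ by $\beta\in[1/4,1/2]$, with $\beta_0=1/3$. Take $\nu^0_k\propto4^{-k}k^{-2}$ and $\nu^1_k=2\cdot3^{-k}$.

Conditions (C1), (C2) and (O3) are immediate, and $1/p$ has all moments. The selected subjects identify $G$, and $P(Y=1)$ then identifies $\beta$.

Fix $x$, and let $\nu$ be the conditional distribution of $Z$. Write the value of $\psi\in\cN$ at $Y=k\ge1$ as $(-2)^kH_k$. The condition $E(\psi|W)=0$ makes its value at $Y=0$, $Z=k$ equal to $-2(1-p_k)(-2)^k(H_k-H_{k+1})/(3p_k)$. Hence
\begin{align*}
E(\psi s|X=x)&=\nu_1(1-p_1)(2H_1+4H_2),\\
E(\psi^2|X=x)&\asymp\sum_k4^k\nu_k\{H_k^2+H_{k+1}^2+(H_k-H_{k+1})^2/p_k\},
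\end{align*}
where $\asymp$ means equality up to absolute constant factors. Recall that $I=\sup_{\psi\in\cN}(E\psi s)^2/E\psi^2$. The choice $H_k=\one\{k=1\}$ shows that $I>0$ throughout the class. For $\varepsilon=0$, take $H_k\equiv1$ off $A$ and $\psi=0$ on $A$. This gives $I(G_{A,0})\ge I_+$, for a constant $I_+>0$ that does not depend on $\eta$.

For $\varepsilon>0$, we have $4^k\nu_k\ge k^{-2}$ and $4^k\nu_k\to\infty$ at every $x$. A finite conditional variance now forces $H_k\to0$, and so
\[
\max(H_1^2,H_2^2)\le\Big(\sum_k|H_k-H_{k+1}|\Big)^2\le C\sum_kk^2(H_k-H_{k+1})^2\le C\eta\,E(\psi^2|X=x).
\]
Integrating over $x$ gives $I(G_{A,\varepsilon})\le C\eta$. Thus \eqref{gap} holds for small $\eta$.

\emph{An example without (O3).} Let $P(Y=1|W)=\expit(\beta+Z)$ with $\beta\in[-1,1]$ and $\beta_0=0$, and let $\pi=\one\{x\le1/2\}$. Let $\nu^0$ and $\nu^1$ be the point masses at $-1$ and $1$. Here $u=0$, and (C1)--(C3) and (O2) hold. Put $v=\expit(1)\expit(-1)$.

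For $\varepsilon=0$, $Z$ is a function of $X$, so $\se=s$ and $I=v$. Now let $0<\varepsilon<1$. At any $x>1/2$ outside $A$, an element of $\cN$ is a function of $Y$ with mean zero under two different Bernoulli laws, so it vanishes. Hence $\se=s\,\one\{X\in[0,1/2]\cup A\}$ and $v/2\le I\le3v/4$. This is \eqref{gap}.\qed

\end{document}
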